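\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Critical velocity of a dipolar lattice supersolid beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the critical velocity of a checkerboard supersolid from the many-body Schr\"odinger equation of the two-dimensional dipolar Bose-Hubbard model at large filling factor $n$.
When the ratio of onsite to dipolar coupling lies between $1.031$ and $2.645$, the critical quasi-momenta form the curve $\cos K_x\cos K_y=1/2$ in lattice units.
Inside this curve we construct states of an $L\times L$ lattice whose current and density wave survive for a time $\exp(cn/\ln^2L)$, provided that $n$ exceeds a constant times $\ln^3L$.
Outside it, every state deviates from the steady flow by much more than the zero-point amplitude within a time of order $\ln n$.
Both bounds are rigorous and include the whole dipolar tail.
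\end{abstract}

\maketitle

\section{Introduction}

Dipolar gases have brought supersolids (SS) within experimental reach.
Phase-coherent density modulations have been seen in condensates of magnetic atoms~\cite{droplets}, and dipolar solids have been prepared in an optical lattice~\cite{su}.
A checkerboard supersolid (CSS) is predicted for the latter setting~\cite{goral,kovrizhin,melo,sansone}.
Its superfluidity could be tested by moving the lattice and finding the velocity at which the flow decays, as has been done for ordinary superfluids (SF)~\cite{mun}.

This test was proposed by Danshita and Yamamoto~\cite{dy}.
Linearizing the mean-field equations of hardcore bosons flowing along a lattice axis, they found a stable CSS up to a Landau instability (LI), followed by a dynamical instability (DI).
Their DI threshold tends to $\pi/3$ at strong coupling, well below the SF value $\pi/2$~\cite{smerzi}.
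Later studies of this system~\cite{yd}, of its trapped version~\cite{saito}, and of continuum supersolids~\cite{kunimi} also rest on mean-field approximations.

A flowing state, however, is a highly excited many-body state, and linear stability does not bound its lifetime.
For an ordinary SF the decay by quantum phase slips has been estimated with instanton methods~\cite{polkovnikov}.
Rigorous bounds exist for locally gapped metastable states~\cite{ysl} and for perturbed classical models obeying a Peierls condition~\cite{yl}.
The latter work singles out superfluids, with their Goldstone mode, as requiring further techniques.
Exponentially accurate quasimodes are known at nondegenerate semiclassical minima with a fixed number of degrees of freedom~\cite{deleporte}.
We know of no derivation of the critical velocity of a SS from quantum dynamics.

Here we give one for the Hamiltonian from which Ref.~\cite{dy} starts, taken at large filling rather than in the hardcore limit.
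For every flow direction, the LI and DI of the CSS turn out to begin together, on the curve
\begin{equation}
\cos K_x\cos K_y=\tfrac12 .
\label{eq:curve}
\end{equation}
Along an axis this gives exactly $\pi/3$.
We then prove that the same curve separates exponentially long from logarithmically short lifetimes in the quantum model.
The filling needs to grow only as a power of the logarithm of the system size.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:MF} gives its steady flow.
In Sec.~\ref{sec:Vc} we solve the linear stability problem.
Section~\ref{sec:life} states and proves the lifetime bounds.
Section~\ref{sec:sum} collects the conclusions and their limitations.

\section{Model}
\label{sec:model}

We place $N=nM$ bosons on a periodic square lattice of $M=L^2$ sites, with $L$ even and the dipoles normal to the plane.
The lattice spacing and $\hbar$ are set to one.
A moving lattice is described by
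\begin{eqnarray}
\hat H&=&-J\sum_{j,\alpha}\left(e^{iK_\alpha}\hat a_j^\dagger\hat a_{j+\alpha}+{\rm h.c.}\right)
\nonumber\\
&&+\frac1{2n}\sum_{j,l}W_{jl}\hat n_j\hat n_l ,
\label{eq:H}
\end{eqnarray}
where $J>0$, $\alpha=x,y$, and $|K_\alpha|<\pi/2$.
If $K_\alpha L/2\pi$ are integers, the phases can be gauged away, and the states below are persistent currents in a lattice at rest.

The interaction consists of the onsite repulsion $U$ and the dipolar repulsion $V/r^3$, summed over periodic images:
\begin{equation}
W({\bf q})=nU+nV\sum_{{\bf r}\in\mathbb Z^2\setminus\{0\}}\frac{e^{i{\bf q}\cdot{\bf r}}}{r^3}.
\end{equation}
At ${\bf Q}=(\pi,\pi)$ we write $w=-W({\bf Q})=n(4C_-V-U)$, where $4C_-\simeq2.6459$ in the notation of Ref.~\cite{dy}.
We also use
\begin{equation}
\kappa_\alpha=\cos K_\alpha,\quad
\kappa=\kappa_x+\kappa_y,\quad
\beta=\frac1{\kappa_x\kappa_y}-1 .
\end{equation}
Then $\sum_\alpha\sin^2K_\alpha/\kappa_\alpha=\beta\kappa$, and Eq.~(\ref{eq:curve}) reads $\beta=1$.

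Our assumption on the couplings is
\begin{equation}
2J\kappa<w<C_{\rm M}\,nV ,
\label{eq:window}
\end{equation}
where $C_{\rm M}\simeq1.6155$ is the Madelung constant of the square lattice.
The first inequality is the condition for the CSS to exist.
The second holds when $U/V\ge1.031$.

We take $n$ large at fixed $J$, $nU$, $nV$, and ${\bf K}$.
The letters $c$ and $C$ denote positive constants that depend only on these fixed quantities and may change from line to line.

\section{Mean-field theory}
\label{sec:MF}

The substitution $\hat a_j\to\sqrt{n\nu_j}\,e^{i\phi_j}$ turns $\hat H/n$ into
\begin{eqnarray}
\mathcal H&=&-2J\sum_{j,\alpha}\sqrt{\nu_j\nu_{j+\alpha}}\cos(K_\alpha+\theta_{j\alpha})
\nonumber\\
&&+\frac12\sum_{j,l}W_{jl}\nu_j\nu_l ,
\end{eqnarray}
where $\theta_{j\alpha}=\phi_{j+\alpha}-\phi_j$.
Consider a constant phase and the densities
\begin{equation}
\bar\nu_j=1+\sigma e^{i{\bf Q}\cdot{\bf r}_j},\qquad p=\sqrt{1-\sigma^2}.
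\end{equation}
The phase derivatives of $\mathcal H$ vanish, and on the two sublattices
$\partial\mathcal H/\partial\nu_j=W(0)-2J\kappa/p\pm\sigma(2J\kappa/p-w)$.
Hence there is a steady CSS, with $0<\sigma<1$, at
\begin{equation}
p=2J\kappa/w .
\end{equation}
It carries the current $2Jnp\sin K_\alpha$ on each bond.
For ${\bf K}=0$ it is the CSS of Ref.~\cite{melo}.

Put $\rho_j=\nu_j-\bar\nu_j$ and $u_j=\rho_j/2\bar\nu_j$.
The second-order part of the energy is
\begin{eqnarray}
\mathcal H_2&=&Jp\sum_{j,\alpha}\Big\{\kappa_\alpha\left[(u_j-u_{j+\alpha})^2+\theta_{j\alpha}^2\right]
\nonumber\\
&&\qquad+2\sin K_\alpha\,(u_j+u_{j+\alpha})\theta_{j\alpha}\Big\}
\nonumber\\
&&+\frac12\sum_{j,l}W_{jl}\rho_j\rho_l .
\label{eq:H2real}
\end{eqnarray}
We move the term $(w/4)\sum\rho_j\rho_{j+\alpha}=2Jp\kappa\sum u_ju_{j+\alpha}$ from the interaction to the hopping part.
With unitary Fourier transforms and $y_\alpha=\cos^2(q_\alpha/2)$, this gives
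\begin{eqnarray}
\mathcal H_2&=&4Jp\sum_{\bf q}\left[A_+|u_{\bf q}|^2+A_-|\phi_{\bf q}|^2-2b\,{\rm Im}(u_{\bf q}^*\phi_{\bf q})\right]
\nonumber\\
&&+\frac12\sum_{\bf q}\widetilde W({\bf q})|\rho_{\bf q}|^2 ,
\label{eq:H2}
\end{eqnarray}
where
\begin{eqnarray}
A_+&=&\kappa_yy_x+\kappa_xy_y,\qquad
A_-=\sum_\alpha\kappa_\alpha(1-y_\alpha),
\nonumber\\
b&=&\frac12\sum_\alpha\sin K_\alpha\sin q_\alpha,
\nonumber\\
\widetilde W({\bf q})&=&W({\bf q})-W({\bf Q})-w(y_x+y_y).
\end{eqnarray}

\section{Excitation spectra and critical velocity}
\label{sec:Vc}

We first show that no mode in the Brillouin zone causes LI or DI when $\beta<1$.
To bound $\widetilde W$ we use the standard representation of lattice sums by theta functions~\cite{sums},
\begin{eqnarray}
W({\bf q})-W({\bf Q})&=&\frac{2nV}{\sqrt\pi}\int_0^\infty ds\,\sqrt s
\nonumber\\
&&\times\left[\Theta_s(q_x)\Theta_s(q_y)-\Theta_s(\pi)^2\right],\quad
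\end{eqnarray}
where $\Theta_s(k)=\sum_me^{-sm^2+imk}$.
With $z=e^{-s}$, Jacobi's triple product reads
\begin{equation}
\Theta_s(q_\alpha)=\prod_{m\ge1}(1-z^{2m})\left[(1-z^{2m-1})^2+4z^{2m-1}y_\alpha\right].
\end{equation}
This is a power series in $y_\alpha$ with nonnegative coefficients.
Its linear coefficient is $2\partial_s\Theta_s(\pi)$, as one sees by expanding the defining sum at $k=\pi$.
The bracket in the integral is therefore at least $(y_x+y_y)\partial_s[\Theta_s(\pi)^2]$.
An integration by parts produces the Madelung integral
$C_{\rm M}=\int_0^\infty[1-\Theta_s(\pi)^2]\,ds/\sqrt{\pi s}$, so that
\begin{equation}
\widetilde W({\bf q})\ge(C_{\rm M}nV-w)(y_x+y_y).
\label{eq:madelung}
\end{equation}

For the first line of Eq.~(\ref{eq:H2}), let $Z=(\kappa_y-\kappa_x)(y_x-y_y)$.
The Cauchy-Schwarz inequality can be applied in two ways:
\begin{eqnarray}
b^2&\le&A_-\sum_\alpha\frac{\sin^2K_\alpha}{\kappa_\alpha}y_\alpha=A_-(\beta A_++Z),
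\label{eq:CS}\\
b^2&\le&\frac{\beta\kappa}4\sum_\alpha\kappa_\alpha\sin^2q_\alpha
\le\frac\beta4\Big[\kappa^2-\Big(\sum_\alpha\kappa_\alpha\cos q_\alpha\Big)^2\Big]
\nonumber\\
&=&\beta A_-(A_+-Z).
\end{eqnarray}
Whatever the sign of $Z$, one of these gives $b^2\le\beta A_+A_-$.

For $\beta<1$, it follows that $\mathcal H_2$ is at least a constant times the sum over bonds of
$\theta_{j\alpha}^2+(u_j+u_{j+\alpha})^2+(\rho_j+\rho_{j+\alpha})^2$.
The last two linear forms are independent because $\sigma\ne0$.
We conclude that, uniformly in $L$,
\begin{equation}
\mathcal H_2\ge c\sum_j\left(\rho_j^2+\theta_{jx}^2+\theta_{jy}^2\right)
\qquad(\beta<1).
\label{eq:coercive}
\end{equation}

Next we show that DI occurs for $\beta>1$.
The linearized equations are $\dot\rho_j=\partial\mathcal H_2/\partial\phi_j$ and $\dot\phi_j=-\partial\mathcal H_2/\partial\rho_j$.
For $X_{\bf q}=(\rho_{\bf q},\rho_{\bf q+Q},\phi_{\bf q},\phi_{\bf q+Q})$ they take the form
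\begin{equation}
\dot X_{\bf q}=\mathcal J\mathcal M_{\bf q}X_{\bf q},\qquad
\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\label{eq:linear}
\end{equation}
where $\mathcal M_{\bf q}$ is the Hermitian $4\times4$ Hessian.

Set ${\bf q}=k{\bf e}$, write the frequency as $\omega=k\Omega$, and use $\chi=k\phi_{\bf q}$ as a variable.
As $k\to0$, the energy of this block tends to
\begin{eqnarray}
&&\tfrac12\widetilde W(0)|\rho_{\bf q}|^2+4Jp\kappa\left(|u_{\bf q}|^2+|\phi_{\bf q+Q}|^2\right)
\nonumber\\
&&+Jp\sum_\alpha\left[\kappa_\alpha e_\alpha^2|\chi|^2-4e_\alpha\sin K_\alpha\,{\rm Im}(u_{\bf q}^*\chi)\right],\quad
\end{eqnarray}
where $u_{\bf q}=(\rho_{\bf q}-\sigma\rho_{\bf q+Q})/2p^2$.
In the same limit the frequency drops out of the two equations at ${\bf q+Q}$.
They require this expression to be stationary in $\phi_{\bf q+Q}$ and $u_{\bf q}$ at fixed $\rho_{\bf q}$ and $\chi$.
Eliminating these two variables leaves
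\begin{equation}
\Omega^2=2Jp\widetilde W(0)\Big[\sum_\alpha\kappa_\alpha e_\alpha^2-\frac1\kappa\Big(\sum_\alpha e_\alpha\sin K_\alpha\Big)^2\Big].
\end{equation}
For $e_\alpha=\tan K_\alpha$ the bracket equals $\kappa\beta(1-\beta)$.
By continuity of the roots of the characteristic polynomial, $\beta>1$ implies exponential growth on an open set of wave vectors.
The thresholds for LI and DI thus coincide and are given by Eq.~(\ref{eq:curve}).

\section{Lifetime of superflow}
\label{sec:life}

We now return to the operator $\hat H$.
For sites at most two steps apart, including $j=l$, define
\begin{equation}
\hat B_{jl}=\hat a_j^\dagger\hat a_l/n,\qquad
\hat D_{jl}=\hat B_{jl}-\sqrt{\bar\nu_j\bar\nu_l}.
\end{equation}
The distance of a normalized $N$-particle state from the flowing CSS is measured by
\begin{equation}
\Delta(\psi)=\max_{jl,\,j'l'}\|\hat D_{jl}\hat D_{j'l'}\psi\|^{1/2}.
\end{equation}
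Since $\hat D_{jl}^\dagger=\hat D_{lj}$, we have $\|\hat D_{jl}\psi\|\le\Delta(\psi)$.
Thus $\Delta\le\eta$ implies that every site has occupation $n[\bar\nu_j+O(\eta)]$ and every bond carries the current $2Jn[p\sin K_\alpha+O(\eta)]$, in root mean square.
Zero-point fluctuations have size $n^{-1/2}$ on this scale.

The lifetime $\tau(\eta)$ is the supremum of the times $T$ for which some state satisfies $\Delta(e^{-i\hat Ht}\psi)\le\eta$ throughout $0\le t\le T$.
Our main result consists of two statements, valid under Eq.~(\ref{eq:window}) for $n,L\ge C$.

(i) {\it If $\cos K_x\cos K_y>1/2$, then
\begin{equation}
\tau(\eta)\ge e^{cn\eta^2}
\quad{\rm for}\quad
C\sqrt{\frac{\ln(nL)}n}\le\eta\le\frac c{\ln L}.
\label{eq:long}
\end{equation}
The state that achieves this has energy uncertainty at most $e^{-cn\eta^2}$.}

(ii) {\it If $\cos K_x\cos K_y<1/2$, then}
\begin{equation}
\tau(\eta)\le C\ln n\quad{\rm for}\quad\eta\le cn^{-1/4}.
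\label{eq:short}
\end{equation}

The range in Eq.~(\ref{eq:long}) is nonempty once $n\ge C\ln^3L$, and its upper end gives the time $\exp(cn/\ln^2L)$.
The two ranges also overlap.
For example, take $\eta=n^{-1/3}$ and $C\le L\le\exp(n^{1/4})$.
Then the same quantity $\tau$ is at least $\exp(cn^{1/3})$ inside the critical curve and at most $C\ln n$ outside it.

\subsection{Below the critical velocity}

A local barrier against decay has height of order $n$, whereas the zero-point energy is of order $M$.
Comparing the two is useful only if $M\ll n$.
We shall instead measure the barrier from the exact ground-state energy of an auxiliary Hamiltonian that has no phase slips.
Its ground state will then be converted into an approximate eigenstate of $\hat H$.
Throughout, $\delta$ is a parameter with $\delta\ln L\le c$ and $n\delta^2\ge C\ln(nL)$.

{\it Auxiliary Hamiltonian.}
Let the occupations be real, and work in $L^2(\mathcal P)$, where $\mathcal P$ is the hyperplane $\sum_jn_j=N$.
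Define $\rho_j=n_j/n-\bar\nu_j$ and $\theta_{j\alpha}=-i(\partial_{n_{j+\alpha}}-\partial_{n_j})$.
The letters $\ell,\ell'$ denote any of the local operators $\pm\rho_j$, $\pm\theta_{j\alpha}$.
Their commutators are $0$ or $\pm i/n$, so $e^{ik\ell'}$ shifts $\ell$ by at most $|k|/n$.
On physical occupations,
\begin{eqnarray}
\frac{\hat H}n&=&-J\sum_{j,\alpha}\left[e^{iK_\alpha}F_j(\rho_j)e^{i\theta_{j\alpha}}F_{j+\alpha}(\rho_{j+\alpha})+{\rm h.c.}\right]
\nonumber\\
&&+\frac12\sum_{j,l}W_{jl}(\bar\nu_j+\rho_j)(\bar\nu_l+\rho_l),
\label{eq:rotor}
\end{eqnarray}
with $F_j(x)=\sqrt{\bar\nu_j+x}$.

Split each of the three hopping factors into its Taylor terms of degree $0$, $1$, $2$ and a remainder, and multiply out without changing their order.
The linear terms combine into $\sum_j\rho_j$ and $\sum_j\theta_{j\alpha}$, which vanish.
Up to a constant, what remains is $\hat{\mathcal H}_2+\sum_eR_e$, where $\hat{\mathcal H}_2$ is Eq.~(\ref{eq:H2real}) in symmetric order.
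For each bond $e$, the term $R_e$ is a finite sum of products of three functions of its local operators.
These functions are analytic at zero, and in each product their orders of vanishing add up to at least three.

For such a function $f$, vanishing to order $m$, put
\begin{equation}
f^\flat(x)=f\big(\delta\arcsin[\sin(x/\delta)]\big)=\sum_{k\ge0}f_k\sin^k(x/\delta).
\label{eq:fold}
\end{equation}
It equals $f$ for $|x|\le\delta$ and has Lipschitz constant at most $C\delta^{m-1}$.
The Taylor coefficients of $\arcsin$ are nonnegative with sum $\pi/2$, so $\sum_k|f_k|\le C\delta^m$.
Replacing each $f$ by $f^\flat$ in $R_e$ defines
\begin{equation}
h=\hat{\mathcal H}_2+\sum_eR_e^\flat,\qquad\|R_e^\flat\|\le C\delta^3 .
\end{equation}

A nonnegative quadratic form gives a nonnegative operator in symmetric order, so Eq.~(\ref{eq:coercive}) holds for $\hat{\mathcal H}_2$.
Hence $h$ is a bounded perturbation of a stable harmonic oscillator and has a normalized ground state $\Psi$, with energy $E_0$.
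A Gaussian trial state gives $E_0\le CM(n^{-1}+\delta^3)$, and therefore
\begin{equation}
\|\ell\Psi\|\le CL\delta .
\label{eq:apriori}
\end{equation}

{\it Energy barrier.}
Fix $\ell$, and take its site as the origin.
Let $\xi$ be the classical configuration that minimizes $\mathcal H_2-\ell$ subject to $\sum_j\rho_j=0$.
Equation~(\ref{eq:coercive}) gives $\ell(\xi)=2\mathcal H_2(\xi)\le C$.
We claim that also
\begin{equation}
\sum_{\ell'}|\ell'(\xi)|\le C\ln L .
\label{eq:l1}
\end{equation}

To see this, let $d_{\bf q}^2=\sum_\alpha|e^{iq_\alpha}-1|^2$ and replace the variables $\phi_{\bf q}$ by $d_{\bf q}\phi_{\bf q}$.
By Eq.~(\ref{eq:coercive}), the Hessian blocks then have uniformly bounded inverses.
This includes the block at ${\bf q}=0$, from which $\rho_0$ and $\phi_0$ are absent.
The entries of the other blocks are built from trigonometric polynomials, $W$, and the ratios $(e^{\pm iq_\alpha}-1)/d_{\bf q}$, evaluated at ${\bf q}$ and ${\bf q+Q}$.

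Let $v_j$ be $\rho_j(\xi)$ or $\theta_{j\alpha}(\xi)$.
Then $v({\bf q})=\sum_jv_je^{-i{\bf q}\cdot{\bf r}_j}$ is a finite sum of entries of an inverse block, multiplied by such ratios.
In particular it is bounded.
Write $\partial$ for $L$ times the difference between adjacent wave vectors.
The identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$ gives
\begin{equation}
|\partial v|\le C\Big(|\partial W({\bf q})|+|\partial W({\bf q+Q})|+\frac1{\bar q+1/L}\Big),
\end{equation}
where $\bar q$ is the distance from ${\bf q}$ to $\{0,{\bf Q}\}$.
With $r_j$ the periodic distance to the origin, Parseval's identity yields
\begin{equation}
\sum_j(1+r_j^2)v_j^2\le C\sum_jr_j^2W_{0j}^2+C\ln L\le C\ln L ,
\end{equation}
because $|W_{0j}|\le C(1+r_j)^{-3}$.
Since $\sum_j(1+r_j^2)^{-1}\le C\ln L$, the Cauchy-Schwarz inequality proves Eq.~(\ref{eq:l1}).

Translation in phase space by $-s\xi$, with $s>0$, is unitary, so the translated $h$ is still bounded below by $E_0$.
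The translation adds $-s\ell+s^2\mathcal H_2(\xi)$ to $\hat{\mathcal H}_2$.
By Eq.~(\ref{eq:l1}), it changes $\sum_eR_e^\flat$ by at most $Cs\delta^2\ln L$ in norm.
We obtain the operator inequality
\begin{equation}
h-E_0\ge s\ell-Cs^2-Cs\delta^2\ln L ,
\label{eq:barrier}
\end{equation}
which contains no extensive error.
A similar comparison, with spin flips in place of translations, is used in Ref.~\cite{yl}.

{\it Exponential localization.}
We turn Eq.~(\ref{eq:barrier}) into a tail bound by Agmon's method of exponential weights~\cite{agmon}.
Since the cutoffs involve noncommuting variables, we use a weight of bounded bandwidth.
Put $\zeta=\delta/10$, $\lambda=\epsilon n\zeta$, and $G=e^{\lambda\zeta}$, where the constant $\epsilon\le1/10$ is chosen below.
There is a smooth real function $g$, with Fourier transform supported in $[-n\zeta,n\zeta]$, such that
\begin{eqnarray}
&&\tfrac12\le g\le2G,\qquad|g'|\le2\lambda g,
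\nonumber\\
&&g\le3\ \ (x\le\zeta/2),\qquad g\ge G/3\ \ (x\ge2\zeta).
\label{eq:g}
\end{eqnarray}

To construct it, convolve $\exp[\lambda\min\{(x-\zeta)_+,\zeta\}]$ with a Gaussian of variance $1/n$.
The result $g_1$ obeys $1\le g_1\le G$ and $|g_1'|\le\lambda g_1$.
It is at most $1+Ge^{-n\zeta^2/8}\le2$ for $x\le\zeta/2$ and at least $G/2$ for $x\ge2\zeta$.
The Fourier transform of $g_1'$ is bounded by $Ge^{-k^2/2n}$.
The part $g_2$ of $g_1$ with frequencies $|k|>n\zeta$ therefore satisfies $|g_2|+\zeta|g_2'|\le Ge^{-n\zeta^2/2}$.
As $n\zeta^2$ is large, $g=g_1-g_2$ has the required properties.

Define the norm $\|\Phi\|_*=\max_\ell\|g(\ell)\Phi\|$.
Denoting spectral projections by ${\bf 1}$, we have
\begin{equation}
\|{\bf 1}_{|\ell|>2\zeta}\Phi\|\le6\|\Phi\|_*/G .
\label{eq:tail}
\end{equation}
The key property of this norm is that $S=\sin(\ell'/\delta)$ satisfies
\begin{equation}
\|S^k\Phi\|_*\le25\|\Phi\|_*\qquad(k\ge0).
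\label{eq:power}
\end{equation}

For the proof, split $\Phi=\Phi_<+\Phi_>$ according to whether $|\ell'|\le2\zeta$.
Equations~(\ref{eq:g}) and (\ref{eq:tail}) give $\|g(\ell)S^k\Phi_>\|\le12\|\Phi\|_*$ and $\|g(\ell)\Phi_<\|\le13\|\Phi\|_*$.
The vector $\Phi_k=S^k\Phi_<$ is supported in $|\ell'|\le2\zeta$.
By the bandwidth of $g$, the vector $g(\ell)\Phi_k$ is supported in $|\ell'|\le3\zeta$, where $|S|\le0.3$.
Commuting $e^{\pm i\ell'/\delta}$ through $g(\ell)$ changes $g$ by a factor between $e^{-\epsilon/5}$ and $e^{\epsilon/5}$.
Thus
\begin{equation}
\|g(\ell)\Phi_{k+1}\|\le(0.3+e^{\epsilon/5}-1)\|g(\ell)\Phi_k\| .
\end{equation}
The prefactor is less than one, which proves Eq.~(\ref{eq:power}).
Together with Eq.~(\ref{eq:fold}), it implies $\|R_e^\flat\Phi\|_*\le C\delta^3\|\Phi\|_*$.

Let $\Gamma=\|\Psi\|_*$.
For every $\ell$, with $g=g(\ell)$, the eigenvalue equation gives
\begin{eqnarray}
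\langle g\Psi,(h-E_0)g\Psi\rangle&=&{\rm Re}\langle g\Psi,[h,g]\Psi\rangle
\nonumber\\
&\le&C(\epsilon^2+\delta)\delta^2\Gamma^2,
\label{eq:agmon}
\end{eqnarray}
with $C$ independent of $\epsilon$.
Indeed, the quadratic part contributes $\frac12\langle\Psi,[g,[\hat{\mathcal H}_2,g]]\Psi\rangle\le Cn^{-2}\|g'\Psi\|^2$.
Only a bounded number of the $R_e^\flat$ fail to commute with $\ell$, and each contributes at most $C\delta^3\Gamma^2$.

Now choose $\ell$ with $\|g\Psi\|=\Gamma$.
Equations~(\ref{eq:apriori}) and (\ref{eq:g}) give $\langle g\Psi,\ell g\Psi\rangle\ge\zeta\Gamma^2/2-CL\delta$.
In Eq.~(\ref{eq:barrier}), take $s$ to be a small constant times $\delta$.
For small $\delta\ln L$, the left side of Eq.~(\ref{eq:agmon}) is then at least $c\delta^2\Gamma^2-CL\delta^2$.
Fixing $\epsilon$ small enough, we find $\Gamma^2\le CL$.
Equations~(\ref{eq:agmon}) and (\ref{eq:coercive}) now also give $\|\ell g(\ell)\Psi\|^2\le CM\Gamma^2$ for every $\ell$.
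Consequently,
\begin{equation}
\|\Psi\|_*\le C\sqrt L,\qquad
\|\ell\,{\bf 1}_{|\ell|>2\zeta}\Psi\|\le CL^{3/2}/G .
\label{eq:localized}
\end{equation}

{\it Return to integer occupations.}
Call a quantity moderate if it is at most $(nL)^C$, and negligible if it is at most $(nL)^Ce^{-cn\delta^2}$.
Call $\Phi$ localized if $\|\Phi\|_*$ is moderate.

Let $f^\sharp$ be the series in Eq.~(\ref{eq:fold}) restricted to $k\le n\delta^2$.
The operator $f^\sharp(\ell)$ preserves localization by Eq.~(\ref{eq:power}), and it shifts each $\ell'$ by at most $\delta$.
Moreover, $f^\sharp-f$ is negligible on $[-2\zeta,2\zeta]$.
Equation~(\ref{eq:tail}) therefore gives a replacement rule: on a localized vector, $f^\sharp(\ell)$ may be exchanged, with negligible error, for any moderately bounded function of $\ell$ that agrees with $f$ on this interval.

Let $h^\sharp$ be Eq.~(\ref{eq:rotor}) with the functions $F_j(x)$, $e^{ix}$, and $x$ replaced by their $\sharp$ versions.
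Its norm is moderate.
Let $E$ be $E_0$ plus the constant dropped in defining $h$.
We show that $\Xi=(h^\sharp-E)\Psi$ is negligible.

The map $f\mapsto f^\sharp$ is linear, so $h^\sharp$ can be expanded in the same way as Eq.~(\ref{eq:rotor}).
By the replacement rule, $\Xi$ differs negligibly from a sum, with moderate coefficients, of vectors $(\ell-\ell^\sharp)\Psi$ and $(\ell\ell'-\ell^\sharp\ell'^\sharp)\Psi$.
The former are negligible by Eq.~(\ref{eq:localized}).
The scalar product of $\Xi$ with one of the latter is
\begin{equation}
\langle\ell\Xi,(\ell'-\ell'^\sharp)\Psi\rangle+\langle(\ell-\ell^\sharp)\Xi,\ell'^\sharp\Psi\rangle .
\end{equation}
Here $\|\ell\Xi\|$ is moderate, because $\|[\ell,h^\sharp]\|$ and $\|\ell\Psi\|$ are.
The first term is thus negligible.
So is the second, on splitting the localized vector $\ell'^\sharp\Psi$ at $|\ell|=2\zeta$.
Summing these scalar products shows that $\|\Xi\|^2$ is negligible.

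Let $\Pi$ project onto the region where all $|\theta_{j\alpha}|\le\delta$.
Then $\|(1-\Pi)\Psi\|\le CM\sqrt L/G$.
Hence $\Pi\Psi$ is localized and $(h^\sharp-E)\Pi\Psi$ is negligible.

Wave functions supported where all $|\theta_{j\alpha}|\le1$ are band-limited functions on $\mathcal P$.
Two phase configurations in this region that agree modulo $2\pi$ have the same bond differences, so they coincide up to a global phase.
By Parseval's identity, restricting such wave functions to the integer points of $\mathcal P$ is an isometry, up to a fixed normalization.
This restriction commutes with functions of $\rho_j$.
It also commutes with functions of $\theta_{j\alpha}$, if on the integer points this angle is taken in $(-\pi,\pi]$.

Let $\psi_1$ be the restriction of $\Pi\Psi$.
For small $\delta$, applying a bounded number of factors $f^\sharp(\ell)$ and $g(\ell)$ to $\Pi\Psi$ keeps all $|\theta_{j\alpha}|\le1$.
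Thus $(h^\sharp-E)\psi_1$ is negligible, and the replacement rule remains valid for products of $\sharp$ factors acting on $\psi_1$.

We use the rule to restore the original functions one factor at a time, setting the functions of $\rho_j$ to zero outside $0\le n_j\le N$.
The resulting operator has moderate norm and equals $\hat H/n$ on the physical space.
The part of $\psi_1$ with a negative occupation is negligible by Eq.~(\ref{eq:tail}).
Removing it and normalizing gives an $N$-boson state $\psi$ with
\begin{equation}
\|(\hat H-nE)\psi\|\le(nL)^Ce^{-cn\delta^2}.
\label{eq:quasimode}
\end{equation}

For $j\ne l$, the operator $\hat B_{jl}$ is a product of $F_j(\rho_j)$, one or two factors $e^{\pm i\theta}$, and $F_l(\rho_l)$, while $\hat D_{jj}=\rho_j$.
The $\sharp$ version of each $\hat D_{jl}$ thus has norm at most $C\delta$, and the replacement rule gives $\Delta(\psi)\le C\delta$.

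Finally, $\|e^{-i\hat Ht}\psi-e^{-inEt}\psi\|$ is at most $|t|$ times the bound in Eq.~(\ref{eq:quasimode}), and $\|\hat D_{jl}\|\le CM$.
Therefore
\begin{equation}
\Delta(e^{-i\hat Ht}\psi)^2\le C\delta^2+|t|(nL)^Ce^{-cn\delta^2}.
\end{equation}
The condition $n\delta^2\ge C\ln(nL)$ absorbs the polynomial factors.
Taking $\delta$ to be a small constant times $\eta$ proves statement (i).

\subsection{Above the critical velocity}

Logarithmic break times are familiar near unstable mean-field states~\cite{vardi}.
To obtain a bound for all states and uniformly in $L$, we use the uncertainty relation between growing and decaying modes.

Suppose that $\beta>1$ and that $\psi_t=e^{-i\hat Ht}\psi$ satisfies $\Delta(\psi_t)\le\eta$ for $0\le t\le T$.
We write $\doteq$ for equality up to an operator $\hat O$ with $\|\hat O\psi_t\|+\|\hat O^\dagger\psi_t\|\le C(\eta^2+1/n)$ on this interval.

The bilinears obey
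\begin{equation}
[\hat B_{jl},\hat B_{km}]=(\delta_{lk}\hat B_{jm}-\delta_{jm}\hat B_{kl})/n .
\label{eq:algebra}
\end{equation}
For equal or adjacent sites, the hopping part of $[\hat B_{jl},\hat H]$ is therefore linear in bilinears of range at most two.
The interaction part is $\frac12\sum_k(W_{lk}-W_{jk})\{\hat B_{jl},\hat B_{kk}\}$.
These are the mean-field equations in symmetric order.
Since $W$ is summable, the Heisenberg equations agree with their linearization in $\hat D$ in the sense of $\doteq$.

To close the equations, put $\hat\rho_j=\hat D_{jj}$ and $\hat u_j=\hat\rho_j/2\bar\nu_j$.
For adjacent sites put $\hat\vartheta_{jl}=(\hat B_{jl}-\hat B_{lj})/2ip$.
If $k$ and $l$ are neighbors of $j$, then $\hat B_{kj}\hat B_{jl}=\hat B_{kl}(\hat B_{jj}+1/n)$.
Expanding this identity for $k=l$, and then for $k\ne l$, gives
\begin{eqnarray}
\hat D_{jl}&\doteq&p\,(\hat u_j+\hat u_l+i\hat\vartheta_{jl}),
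\nonumber\\
\hat D_{kl}&\doteq&\sqrt{\bar\nu_k\bar\nu_l}\,(\hat u_k+\hat u_l+i\hat\vartheta_{kj}+i\hat\vartheta_{jl}).
\end{eqnarray}
Comparing the two paths across a plaquette shows that the lattice curl of $\hat\vartheta$ is $\doteq0$.

By Sec.~\ref{sec:Vc}, we can choose $\gamma>0$ and a small closed disk $\mathcal B$ of wave vectors with the following properties.
On $\mathcal B$ we have $\sin q_x\ne0$, some eigenvalue of $\mathcal J\mathcal M_{\bf q}$ has real part above $\gamma$, and none has real part $\pm\gamma$.
For large $L$, the disk contains at least $cM$ allowed wave vectors.

On $\mathcal B$ and $\mathcal B+{\bf Q}$, define $\hat\phi_{\bf q}$ as the Fourier transform of $\hat\vartheta_{j,j+x}$ divided by $e^{iq_x}-1$.
The curl relation expresses the $y$ bonds through $\hat\phi_{\bf q}$ as well.
Thus the operator vector $\hat X_{\bf q}$ obeys Eq.~(\ref{eq:linear}) with an added source.
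By Parseval's identity, the source applied to $\psi_t$ has norm at most $C(\eta^2+1/n)$ in root mean square over $\mathcal B$.
In the same sense $\|\hat X_{\bf q}\psi_t\|\le C\eta$.
Both bounds also hold for the adjoints.

Let $P_\pm$ be the spectral projections of $\mathcal J\mathcal M_{\bf q}$ for real parts above $\gamma$ and below $-\gamma$, and put $\hat Y_\pm=P_\pm\hat X_{\bf q}$.
Integrate the equation for $\hat Y_+$ backward from $T$, and that for $\hat Y_-$ forward from $0$.
Over a time $t$, both propagators are bounded by $Ce^{-\gamma t}$.
In root mean square over $\mathcal B$, we get
\begin{equation}
\|\hat Y_\pm\psi_{T/2}\|+\|\hat Y_\pm^\dagger\psi_{T/2}\|\le C\Big(\eta e^{-\gamma T/2}+\eta^2+\frac1n\Big).
\label{eq:squeeze}
\end{equation}

On the other hand, Eq.~(\ref{eq:algebra}) shows that the expected commutators $\langle[\hat X_{{\bf q},a},\hat X_{{\bf q},b}^\dagger]\rangle$ form the matrix $(i/n)[\mathcal J+O(\eta)]$.
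The leading term is the Poisson bracket at the steady flow.
The identity $(\mathcal J\mathcal M)\mathcal J=-\mathcal J(\mathcal J\mathcal M)^\dagger$ implies $P_+\mathcal JP_-^\dagger=P_+\mathcal J$, whose norm is at least one.
For each ${\bf q}\in\mathcal B$, some component of $\langle[\hat Y_+,\hat Y_-^\dagger]\rangle$ therefore has modulus at least $c/n$.

Combining this with Eq.~(\ref{eq:squeeze}) through the Cauchy-Schwarz inequality gives
\begin{equation}
n^{-1/2}\le C\left(\eta e^{-\gamma T/2}+\eta^2+1/n\right).
\end{equation}
For $\eta\le cn^{-1/4}$ and large $n$, the last two terms account for at most half of the left side.
Hence $T\le C\ln n$, which proves statement (ii).

\subsection{Comparison with the superfluid}

The proof of (i) used Eq.~(\ref{eq:window}) and $\beta<1$ only through the existence of the steady flow and Eq.~(\ref{eq:coercive}).
It therefore also applies to the uniform SF, with $\sigma=0$ and $p=1$, whenever that bound holds.

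Let $U>4C_-V$, so that $W({\bf q})\ge W({\bf Q})>0$ by the theta-function estimate.
For the SF, the summand of $\mathcal H_2$ is
$(4JA_-+2W)|u_{\bf q}|^2+4JA_-|\phi_{\bf q}|^2-8Jb\,{\rm Im}(u_{\bf q}^*\phi_{\bf q})$.
The first inequality in Eq.~(\ref{eq:CS}) gives $b^2\le\beta\kappa A_-$.
Thus Eq.~(\ref{eq:coercive}), and with it Eq.~(\ref{eq:long}), holds when
\begin{equation}
n(U-4C_-V)>2J\sum_\alpha\frac{\sin^2K_\alpha}{\cos K_\alpha}.
\end{equation}
With sufficiently strong interactions, the SF supports long-lived flow along an axis at any $K<\pi/2$.
The CSS does so only up to $\pi/3$.

\section{Summary}
\label{sec:sum}

We have shown that the dipolar CSS at large filling has a sharp critical velocity under exact quantum evolution.
Throughout the range of Eq.~(\ref{eq:window}), it is fixed by $\cos K_x\cos K_y=1/2$.
This gives $|{\bf K}|=\pi/3$ along an axis and $\pi/\sqrt8$ along a diagonal.
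To leading order in $n$, the axial critical current per bond is $3\sqrt3J^2/(4C_-V-U)$.
The two signatures proposed in Ref.~\cite{dy}, a nonzero critical velocity and its reduction relative to the SF, are thereby established in this regime without a mean-field approximation.

The proof needs large $n$, so it does not cover the hardcore gas or the limit $L\to\infty$ at fixed filling.
We have not evaluated the constants, and they deteriorate near the critical curve.
Statement (i) concerns the existence of long-lived currents with crystalline order; it does not address their preparation or off-diagonal long-range order.
Statement (ii) follows the instability from the zero-point scale $n^{-1/2}$ to $n^{-1/4}$, and leaves the later fate of the current open.

\end{document}
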